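# Braid group actions on τ-exceptional sequences and finite Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a τ-tilting finite algebra over an algebraically closed field, it is shown that the mutation of complete τ-exceptional sequences satisfies the braid relations precisely when it is the Hurwitz action of a finite Coxeter group. Moreover, every finite Coxeter group occurs. In particular, the noncrossing partition lattices and Cambrian lattices of types $H_3$ and $H_4$ are realised by finite dimensional algebras.

## 1. Introduction

Much of the usefulness of exceptional sequences comes from the action of the braid group by mutation. For hereditary algebras this action is transitive [CB]. In Dynkin type it is the Hurwitz action on the factorisations of a Coxeter element into reflections [IS]. In that case the wide subcategories form a lattice of noncrossing partitions and the torsion classes form a Cambrian lattice [IT].

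The τ-exceptional sequences of [BM] extend this theory to all finite dimensional algebras. Their mutation was introduced in [BHM1] and is transitive for τ-tilting finite algebras [BHM2], but it need not satisfy the braid relations. How much of the classical theory survives has been studied for individual families. For the Auslander algebra $\mathscr A_t$ of $K[x]/(x^t)$, the two mutations agree on complete exceptional sequences as long as the classical one stays in the module category [Ka]. The braid relations hold for path algebras over commutative local algebras [No], and the Nakayama algebras for which they hold are classified in [KT].

The first main theorem settles the question for all τ-tilting finite algebras. Call such an algebra *braided* if its mutation satisfies the braid relations. A τ-exceptional sequence is recorded by the bricks attached to its terms, see Section 2.2.

**Theorem 1.1** (Theorem 4.7). *A τ-tilting finite algebra $\Lambda$ over an algebraically closed field is braided if and only if there are a finite Coxeter group $W$, a Coxeter element $c$ and a bijection*
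$$\{\text{bricks in }\operatorname{mod}\Lambda\}\longrightarrow\{\text{reflections in }W\}$$
*which identifies complete τ-exceptional sequences with reduced reflection factorisations of $c$, and mutation with the Hurwitz action. In this case the lattice of wide subcategories is the noncrossing partition lattice $\mathrm{NC}(W,c)$.*

An equivalent condition on pairs of bricks is given in Theorem 3.3. For algebras without loops, in particular for those of finite global dimension, the classification becomes a list.

**Corollary 1.2** (Corollary 4.8). *Let $\Lambda$ be connected, τ-tilting finite and without loops, with $n\geq3$ simple modules. Then $\Lambda$ is braided if and only if it is hereditary of Dynkin type or a Nakayama algebra whose indecomposable projectives all have length at least $n$.*

The Weyl groups which are not simply laced are known to arise from algebras with loops, see [Gy]. Since dimension vectors are integral, one might expect Weyl groups to be the only groups occurring in rank at least three. The second main theorem shows otherwise.

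**Theorem 1.3** (Theorem 5.4). *For every finite Coxeter group $W$ and every Coxeter element $c$, there is a braided finite dimensional algebra of type $(W,c)$. Its lattice of wide subcategories is $\mathrm{NC}(W,c)$ and its lattice of torsion-free classes is the $c$-Cambrian lattice.*

For instance, there is an algebra of type $H_4$, with 60 bricks, 280 torsion classes and 1350 complete τ-exceptional sequences. Earlier approaches to the types $H_3$ and $H_4$ use artinian rings built from skew fields [DRS, Sc], or categories of unfolded type equipped with an additional action [DT, He]. Theorem 1.3 concerns all bricks and all torsion classes of an ordinary finite dimensional algebra.

The dimension sequences and reflection functors used below are adapted from [DRS]. The role of the skew fields is played by the cohomological Hall algebra of the quiver $A_2$ [KS]. Bimodules over that algebra of the kind needed here were introduced in [GGL]. No originality is claimed for them, although the required properties are proved directly.

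**Example 1.4.** The algebra $\mathscr A_t$ is τ-tilting finite by [IZ]. For $t=2$ it has four bricks and is braided of type $B_2$. For $t\geq3$ it is not braided, by Corollary 1.2.

Section 2 collects preliminaries, and Section 3 translates the braid relations into a condition on bricks. Section 4 proves Theorem 1.1 and Section 5 proves Theorem 1.3. Section 6 illustrates type $H_3$. Algebras which are τ-tilting infinite are not treated.

## 2. Preliminaries

Throughout, $K$ is algebraically closed and $\Lambda$ is a basic τ-tilting finite $K$-algebra with simple modules $S_1,\dots,S_n$ and projective covers $P_1,\dots,P_n$. The quiver $Q$ of $\Lambda$ is taken without its loops, so there is an arrow $i\to j$ if $i\ne j$ and $\operatorname{Ext}^1(S_i,S_j)\neq0$. These Ext-spaces have dimension at most one, as otherwise there would be infinitely many bricks.

For a τ-rigid pair $U=(M,P)$, let $J(U)$ consist of the modules $Y$ with
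$$\operatorname{Hom}(M,Y)=\operatorname{Hom}(Y,\tau M)=\operatorname{Hom}(P,Y)=0.$$
The $g$-vectors are regarded as linear forms on dimension vectors. The following facts are standard.

**Theorem 2.1** ([AIR, As, BST, DIJ, DIRRT], see also [BHM2, Sec. 1]).

1. *Wide subcategories correspond to sets of Hom-orthogonal bricks via $\operatorname{Filt}$. Each is of the form $J(U)$. It is equivalent to the module category of a τ-tilting finite algebra with $n-|U|$ simples, and its simples have linearly independent dimension vectors. The number of simples, called the rank, grades the lattice of wide subcategories.*
2. *There is a bijection $x\mapsto M_x$ from bricks to indecomposable τ-rigid modules such that $x$ is a quotient of $M_x$ and $\operatorname{Gen}M_x$ is the smallest torsion class $\mathrm T(x)$ containing $x$. The map $x\mapsto J(M_x)$ is a bijection onto the wide subcategories of rank $n-1$. The $g$-vector $g_x$ of $M_x$ satisfies $g_x(x)=1$.*
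3. *The Hasse diagram of torsion classes is $n$-regular and labelled by bricks. The labels at a vertex are, up to sign, dual to its $g$-vectors. The only lower label at $\mathrm T(x)$ is $x$, and the upper labels are the simples of $J(M_x)$. Any two edges at a vertex lie on an interval which is isomorphic, with its labels, to the lattice of torsion classes of a wide subcategory of rank two.*
4. *The $g$-vectors of τ-rigid pairs form a complete simplicial fan, in which the link of $U$ is the fan of $J(U)$. For $\theta$ in the relative interior of the cone of $U$, the $\theta$-semistable modules form $J(U)$.*

Write $x^\perp=J(M_x)$. Dually, write ${}^\perp x=D((Dx)^\perp)$, where $D=\operatorname{Hom}_K(-,K)$.

For a wide subcategory $\mathcal W$, let $\Theta(\mathcal W)$ be the set of $\theta$ for which all objects of $\mathcal W$ are semistable. It is a convex cone of dimension $n-\operatorname{rk}\mathcal W$. It is the union of the cones of those $U$ with $\mathcal W\subseteq J(U)$.

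**Lemma 2.2.** *Let $\mathcal W$ be a wide subcategory.*

1. *If $\pm\theta\in\Theta(\mathcal W)$, then $\theta$ vanishes on all composition factors of objects of $\mathcal W$. Hence $\Theta(\mathcal W)$ is a linear space only if $\mathcal W$ is a Serre subcategory.*
2. *Let $\mathcal W\subseteq J(U)$. The cone of $U$ lies in the relative boundary of $\Theta(\mathcal W)$ if and only if some simple of $\mathcal W$ is not simple in $J(U)$.*

*In particular, every nonsimple brick is nonsimple in some wide subcategory of rank two.*

*Proof.* In (1), the form $\theta$ vanishes on all submodules of objects of $\mathcal W$. For (2), take $\theta$ in the relative interior of the cone of $U$. If all simples of $\mathcal W$ are $\theta$-stable, they remain stable near $\theta$ in the span of $\Theta(\mathcal W)$. Otherwise one of them has a proper nonzero submodule on which $\theta$ vanishes. That submodule defines a linear form of constant sign on $\Theta(\mathcal W)$, which is nonzero wherever the semistable category equals $\mathcal W$. Thus $\theta$ is a boundary point. The last claim follows by considering a maximal boundary cone of $\Theta(\operatorname{Filt}x)$. ∎

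### 2.1. Rank two

Let $\mathcal W$ have rank two, with simples $S,S'$ and with $m=m(\mathcal W)$ bricks. Its Hasse diagram is a polygon. Reading the labels upwards along the two sides gives
$$S=x_1,\dots,x_r,x_{r+1}=S'\qquad\text{and}\qquad S'=x_{r+1},\dots,x_m,x_{m+1}=S,$$
where $x_1,\dots,x_m$ are the bricks. The proper nonzero torsion classes of $\mathcal W$ form the two chains
$$\mathrm T(x_1)\subset\dots\subset\mathrm T(x_r),\qquad \mathrm T(x_{r+1})\subset\dots\subset\mathrm T(x_m).$$
The *maximal* bricks $x_r$ and $x_m$ correspond to the projectives of $\mathcal W$. Along each chain, the $g$-vectors are consecutive rays in one quadrant.

Set $\nu x_k=x_{k+1}$, and say that $x_{k+1}$ *follows* $x_k$. Two distinct bricks lie in at most one wide subcategory of rank two, so this defines a relation on all bricks of $\Lambda$. It is unchanged on passing to a wide subcategory and is reversed by $D$.

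Inside $\mathcal W$ one has $x^\perp=\operatorname{Filt}\nu x$. If $\det(S,S')=1$, then $\det(x_k,x_{k+1})=1$ for $k\le r$. In particular $\nu S$ has class $aS+S'$, where $a=-g_S(S')$. Here $a>0$ if and only if $\operatorname{Ext}^1(S,S')\ne0$. Call $\mathcal W$ *directed* if its quiver has no 2-cycle.

### 2.2. Mutation

A sequence $(M_r,\dots,M_1)$ of indecomposable modules is *τ-exceptional* if $M_1$ is τ-rigid and $(M_r,\dots,M_2)$ is τ-exceptional in $J(M_1)$. The category $J(M_r,\dots,M_1)$ is defined recursively. By Theorem 2.1(2), the complete sequences, those with $r=n$, correspond to the maximal chains of wide subcategories
$$0=\mathcal W_0\subset\dots\subset\mathcal W_n=\operatorname{mod}\Lambda,\qquad \mathcal W_k=J(M_{n-k},\dots,M_1).$$
As in [BH], such a sequence is recorded as $(x_n,\dots,x_1)$, where $x_i$ is the brick of $M_i$ in $J(M_{i-1},\dots,M_1)$. Let $X(\Lambda)$ be the set of these sequences.

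Left mutation $\varphi$ is a permutation of the τ-exceptional pairs $(B,C)$ which preserves $J(B,C)$. For $2\le i\le n$, the mutation $\varphi_i$ applies it to $(M_i,M_{i-1})$ inside $J(M_{i-2},\dots,M_1)$. Thus $\varphi_i$ changes only $\mathcal W_{n-i+1}$, and distant mutations commute.

For a pair $(B,C)$, let $f_C^{-1}(B)$ be the indecomposable module $\widehat B$ such that $\widehat B\oplus C$ is τ-rigid and $B$ is the quotient of $\widehat B$ by the trace of $C$. Then $J(B,C)=J(\widehat B\oplus C)$. Only two further properties of mutation are needed.

**Theorem 2.3.**

1. *If $C\in\operatorname{Gen}f_C^{-1}(B)$, then the right-hand term of $\varphi(B,C)$ is $f_C^{-1}(B)$.*
2. *The mutations $\varphi_2,\dots,\varphi_r$ act transitively on the τ-exceptional sequences of length $r$ with a given category $J(M_r,\dots,M_1)$.*

In (1), the module $C$ is neither projective nor in the Bongartz complement of $f_C^{-1}(B)$. The statement is therefore the definition of left regular mutation [BHM1, Def.-Prop. 4.3]. Statement (2) is the main result of [BHM2, Sec. 2].

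### 2.3. Coxeter groups

Let $W$ be a finite Coxeter group of rank $n$ and let $c$ be a product of its simple reflections in some order. The lattice $\mathrm{NC}(W,c)$ is the interval $[1,c]$ in the absolute order, and it contains all reflections. For $w\le c$, let $\operatorname{Red}(w)$ be the set of shortest sequences of reflections $(t_r,\dots,t_1)$ with $t_1\cdots t_r=w$. The *Hurwitz move* at position $i$ replaces $(t_i,t_{i-1})$ by $(t_it_{i-1}t_i,t_i)$.

Every $w\le c$ is conjugate to a Coxeter element of a standard parabolic subgroup, and the Hurwitz action on $\operatorname{Red}(w)$ is transitive [Be]. The lattice $\mathrm{NC}(W,c)$ is shellable [ABW], so its proper part is simply connected for $n\geq4$. In types $A_3,B_3,H_3$, the set $\operatorname{Red}(c)$ has $16,27,50$ elements respectively [Ch].

## 3. Characterising the braid relations

Consider the following self-dual condition.

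> **(E)** For every brick $x$, the bricks which follow $x$ are precisely the bricks of some wide subcategory. The same holds for the bricks which $x$ follows.

This condition passes to wide subcategories and always holds in rank at most two.

**Lemma 3.1.** *Assume* (E). *Then $y$ follows $x$ if and only if $y\in x^\perp$, if and only if $x\in{}^\perp y$.*

*Proof.* By Theorem 2.1(3), every simple of $x^\perp$ follows $x$. The wide subcategory provided by (E) therefore contains $x^\perp$. It does not contain $x$, so it equals $x^\perp$ by rank. The second equivalence is dual. ∎

If $y$ follows $x$, let $L_yx=\nu y$, computed in the wide subcategory of rank two containing $x$ and $y$. Denote the number of bricks of this subcategory by $m(y,x)$. For a wide subcategory $\mathcal W$, set $\mathcal W^\perp=\bigcap x^\perp$ and ${}^\perp\mathcal W=\bigcap{}^\perp x$, where $x$ runs over its bricks.

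**Proposition 3.2.** *Assume* (E).

1. *The maps $\mathcal W\mapsto\mathcal W^\perp$ and $\mathcal W\mapsto{}^\perp\mathcal W$ are inverse anti-automorphisms of the lattice of wide subcategories.*
2. *$X(\Lambda)$ consists of the sequences $(x_n,\dots,x_1)$ in which $x_j$ follows $x_i$ for all $j>i$.*
3. *If $\mathcal W$ has rank two, the $g_x$ with $x\in\mathcal W$ span a plane. Restriction to $\mathcal W$ is injective on this plane and sends $g_x$ to the $g$-vector computed in $\mathcal W$.*
4. *$\varphi_i$ replaces $(x_i,x_{i-1})=(y,x)$ by $(L_yx,y)$.*

*Proof.* (1) By Lemma 3.1 the two maps form a Galois connection. Every wide subcategory is an intersection of wide subcategories of rank $n-1$, so both maps are surjective.

(2) Apply Lemma 3.1 in each $\mathcal W_k$.

(3) These $g_x$ vanish on $\mathcal W^\perp$, which has rank $n-2$. Their restrictions are determined by $g_x(x)=1$ and $g_x(\nu x)=0$, and they span a plane.

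(4) It suffices to treat $i=2$. Fix $\mathcal V$ of rank $n-2$ and let $\mathcal W={}^\perp\mathcal V$. The pairs $(B,C)$ with $J(B,C)=\mathcal V$ are recorded as $(\nu x,x)$ for the bricks $x\in\mathcal W$, where $C=M_x$. By Theorem 2.3(2), mutation permutes these bricks $x$ in a single cycle $\mu$. It must be shown that $\mu=\nu$.

Suppose that $x$ is not maximal in $\mathcal W$, and write $f_C^{-1}(B)=M_{x'}$. Then $\mathcal V\subseteq x'^\perp$, so $x'\in\mathcal W$. The brick $\nu x$ is a quotient of $B$, so it lies in $\mathrm T(x')\cap\mathcal W$, which is the torsion class generated by $x'$ in $\mathcal W$. Hence $x'$ is at or above $\nu x$ on its chain. In particular $C\in\operatorname{Gen}M_{x'}$, and $\mu x=x'$ by Theorem 2.3(1).

If $x'\ne\nu x$, then by (3) the ray $g_{\nu x}$ lies in the interior of the cone of $M_x\oplus M_{x'}$. This is impossible in a fan. Thus $\mu$ and $\nu$ agree except possibly at the two maximal bricks. Since both are single cycles, they are equal. ∎

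**Theorem 3.3.** *The algebra $\Lambda$ is braided if and only if it satisfies* (E).

*Proof.* Assume (E). By Proposition 3.2(4), both sides of a braid relation send three consecutive terms $(z,y,x)$ to a triple of the form $(?,L_zy,z)$. The two resulting chains of wide subcategories coincide, so the sequences coincide.

Conversely, let $\Lambda$ be braided with $n\ge3$, and put $\gamma=\varphi_2\varphi_3\cdots\varphi_n$. Then $\gamma\varphi_i\gamma^{-1}=\varphi_{i+1}$ for $2\le i<n$. By Theorem 2.3(2), the chains with $\mathcal W_1=\operatorname{Filt}x$ form one orbit of $\langle\varphi_2,\dots,\varphi_{n-1}\rangle$. Their images under $\gamma$ therefore form one orbit of $\langle\varphi_3,\dots,\varphi_n\rangle$. That orbit consists of all chains with a fixed $\mathcal W_{n-1}=\mathcal V$.

Among the factors of $\gamma$, only $\varphi_n$ changes $\mathcal W_1$. By Proposition 3.2(4), applied in the rank two category $\mathcal W_2$, it replaces $x$ by the brick following $x$ in $\mathcal W_2$. Hence the bricks of $\mathcal V$ are precisely those following $x$. The other half of (E) is obtained from $\varphi_2^{-1}\cdots\varphi_n^{-1}$ in the same way. ∎

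For the rest of this section and throughout Section 4, let $\Lambda$ be braided. Then so are $\Lambda^{\mathrm{op}}$ and all wide subcategories.

**Lemma 3.4.** *Let $y$ be a brick and let $i$ be a vertex outside its support. If there is an arrow from $i$ to the support of $y$, then $\operatorname{Ext}^1(S_i,y)\ne0$. The dual statement also holds. Consequently, every connected set of vertices is the support of a brick.*

*Proof.* By Proposition 3.2(3), $g_{S_i}(S_j)\le0$ for $j\ne i$, with strict inequality if $i\to j$. Thus $g_{S_i}(y)<0$, and $y$ does not follow $S_i$. Therefore $\operatorname{Filt}\{S_i,y\}$ has an arrow from $S_i$ to $y$. The last claim follows by adding one vertex at a time. ∎

**Lemma 3.5.** *If $\mathcal W$ has rank two and is not directed, then $\mathcal W^\perp$ is a Serre subcategory, and $M_x$ is projective for both maximal bricks $x$ of $\mathcal W$. Such a $\mathcal W$ exists if and only if $Q$ has an oriented cycle.*

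*Proof.* In the coordinates of $\mathcal W$, the cone $\Theta(\mathcal W^\perp)$ contains $(1,0)$, $(0,1)$, $g_S=(1,-a)$ and $g_{S'}=(-a',1)$, with $a,a'\geq1$. It therefore also contains $-g_S$ and $-g_{S'}$. By Lemma 2.2(1), both $g_S$ and $g_{S'}$ vanish on the support of $\mathcal W^\perp$.

If this support missed at most one vertex, both vectors would be the $g$-vector of the same indecomposable projective. So it misses two vertices $i,j$, and $\mathcal W^\perp$ is Serre by rank. Now $P_i$ and $P_j$ are among the $M_x$ with $x\in\mathcal W$. Since epimorphisms onto them split, they belong to the maximal bricks.

Both maximal bricks involve $S$ and $S'$, so they have the same support. As they are quotients of $P_i$ and $P_j$, there is an oriented cycle in $Q$. Conversely, given an oriented cycle, take one of its vertices $i$ and a brick $y$ supported on its other vertices. By Lemma 3.4, $\operatorname{Filt}\{S_i,y\}$ is not directed. ∎

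In particular, if $Q$ is acyclic, then so is the quiver of every wide subcategory.

## 4. Comparing mutation with the Hurwitz action

A *labelling* is a map $t$ from the bricks to the reflections of a Coxeter group such that
$$t(L_yx)=t(y)\,t(x)\,t(y)\qquad\text{whenever $y$ follows $x$.}$$
It carries mutation to the Hurwitz action. By Lemma 2.2 and induction on length, it is determined by its values on the simples.

Say that $\Lambda$ has *type* $(W,c)$ if $W$ is finite and some labelling induces a bijection $X(\Lambda)\to\operatorname{Red}(c)$. An algebra of rank two has type $I_2(m)$: label its bricks by the reflections in cyclic order. Types are also compatible with products of algebras. It remains to consider connected algebras with $n\geq3$.

**Lemma 4.1.** *Let $w\le c$ have reflection length $n$. Any equivariant bijection $X(\Lambda)\to\operatorname{Red}(w)$ is induced by a labelling $t$ which is bijective onto the reflections below $w$. Moreover, $\mathcal W_k\mapsto t(x_{n-k+1})\cdots t(x_n)$ is an isomorphism from the lattice of wide subcategories to $[1,w]$.*

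*Proof.* By transitivity on both sides, the possible right-most terms correspond to the orbits of $\langle\varphi_3,\dots,\varphi_n\rangle$. This defines $t$. Any term can be moved unchanged to the right-most position, so $t$ induces the given bijection.

Likewise, the elements of rank $k$ in either lattice correspond to the orbits of the subgroup generated by the $\varphi_i$ with $i\ne n-k+1$. Two elements are comparable if and only if their orbits meet. ∎

### 4.1. Oriented cycles

**Proposition 4.2.** *Let $\Lambda$ be connected with $n\geq3$, and suppose that $Q$ has an oriented cycle. Then $Q$ is an oriented $n$-cycle. There are $n^2$ bricks, all uniserial, one for each top and each length at most $n$. The algebra $\Lambda$ has type $B_n$.*

*Proof.* *The quiver.* Suppose first that $n=3$ and that $\mathcal W=\operatorname{Filt}\{S_1,S_2\}$ is not directed. Then $\mathcal W^\perp=\operatorname{Filt}S_3$ by Lemma 3.5, so no arrow ends at $3$. Dually, no arrow starts at $3$. Hence a connected braided category of rank three has no 2-cycle.

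For general $n$, it follows that $Q$ has no 2-cycle, so a shortest oriented cycle $Z$ has no chords. Choose $i\in Z$ and a brick $y$ with support $Z\setminus\{i\}$. If a vertex $v\notin Z$ were adjacent to $Z$, then by Lemma 3.4 the category $\operatorname{Filt}\{S_i,y,S_v\}$ would be connected with a 2-cycle. Thus $Q$ is the cycle $1\to2\to\dots\to n\to1$.

*The edges.* Each $\operatorname{Filt}\{S_i,S_{i+1}\}$ has three bricks. To see this, adjoin a brick supported on the remaining vertices, which reduces the claim to $n=3$ and $i=2$. Let $y$ follow $S_2$ in $\operatorname{Filt}\{S_2,S_3\}$. Then $\operatorname{Filt}\{S_1,y\}$ is not directed, so by Lemma 3.5 some simple follows both $S_1$ and $y$. This can only be $S_3$, which proves the claim. Writing $e_a^*$ for the multiplicity of $S_a$, it follows that $g_{S_a}=e_a^*-e_{a+1}^*$.

*The bricks.* For $a<b\le a+n$, let $[a,b)$ denote a uniserial module with factors $S_a,\dots,S_{b-1}$ from top to socle, with indices modulo $n$. It exists by Lemma 3.4 and is unique because there are no multiple arrows. The following is shown by induction on length, for $\Lambda$ and $\Lambda^{\mathrm{op}}$ simultaneously: every brick $x$ is some $[a,b)$, with $g_x=e_a^*-e_b^*$ if $b<a+n$, and with $M_x$ projective otherwise.

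A nonsimple brick $x$ lies on the side starting at $y$ of some $\mathcal W=\operatorname{Filt}\{y,z\}$, where $y,z$ are shorter and $g_y(z)<0$. Then $y=[a,b)$ with $b<a+n$, and $z$ involves $S_b$ but not $S_a$. Since $\operatorname{Hom}(z,y)=0$, this forces $z=[b,d)$ with $d\le a+n$.

Now $g_y(z)=-1$, so $\nu y$ has class $y+z$. Dually, so does $\nu^{-1}z$. Therefore $x$ is the only nonsimple brick on this side, and $x=[a,d)$. If $d<a+n$, then $\mathcal W$ is directed with three bricks, and $g_x=g_y+g_z$ by Proposition 3.2(3). If $d=a+n$, the same argument applies to the other side. The bricks of $\mathcal W$ in cyclic order are then
$$[a,b),\quad[a,a+n),\quad[b,a+n),\quad[b,b+n),$$
and $M_x$ is projective by Lemma 3.5. This completes the induction and also describes every wide subcategory of rank two which has an arrow.

*The labelling.* Take an orthonormal basis $\varepsilon_1,\dots,\varepsilon_n$, put $\varepsilon_{a+n}=-\varepsilon_a$, and label $[a,b)$ by the reflection in $\varepsilon_a-\varepsilon_b$. This is a bijection onto the reflections of $B_n$. The subcategories just described give dihedral subgroups of types $A_2$ and $B_2$, in cyclic order.

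If $\operatorname{Filt}\{y,z\}$ has no arrows, then $y$ and $z$ have no common endpoint modulo $n$. Indeed, a common endpoint would give a nonzero morphism between them or make $g_y(z)$ or $g_z(y)$ negative. Their labels therefore commute, and a labelling is obtained.

Finally, $(S_1,\dots,S_{n-1},[n,2n))\in X(\Lambda)$ is labelled by a simple system. Transitivity on both sides completes the proof. ∎

### 4.2. Acyclic quivers with three vertices

From now on $Q$ is acyclic, so all wide subcategories of rank two are directed. For such a subcategory, number the bricks so that $r=m-1$ in Section 2.1. Extend their dimension vectors $v_1,\dots,v_m$ by $v_{k+m}=-v_k$. Then
$$\det(v_k,v_{k+1})=1,\qquad v_{k-1}+v_{k+1}=b_kv_k,$$
for a periodic sequence of integers $b_k\geq0$, called the *dimension sequence*. It is zero for $m=2$, constantly $1$ for $m=3$, and positive for $m\ge3$. Since $\det(v_k,v_{k+l})\geq1$ for $0<l<m$, the cases $l=3$ and $l=5$ give
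$$b_kb_{k+1}\geq2\quad(m\geq4),\qquad b_{k-1}b_k+b_{k+1}b_{k+2}\le b_{k-1}(b_kb_{k+1}-1)b_{k+2}\quad(m\geq6).\tag{4.1}$$

**Lemma 4.3.** *For a dimension sequence $(b_k)$, there are no positive real numbers $f_k$ with $f_{k-1}+f_{k+1}\le b_kf_k$ for all $k$.*

*Proof.* With $h_k=\det(v_0,v_k)$, the sum $\sum_{k=1}^{m-1}h_k(b_kf_k-f_{k-1}-f_{k+1})$ equals $-f_0-f_m$. ∎

A *signed brick* is a brick together with a sign, which multiplies both its dimension vector and its $g$-vector. For a signed pair $(y,x)=(\epsilon v_k,\epsilon'v_{k-1})$, set
$$b_j(y,x)=\epsilon\epsilon' b_{k+j},\qquad L_yx=-\epsilon'v_{k+1}.$$
The $g$-vector of $v_k$ restricts to $\det(-,v_{k+1})$. Proposition 3.2(3) therefore gives $b_0(y,x)=g_y(x)$ and
$$L_yx=x-b_0(y,x)\,y,\qquad g_{L_yx}=g_x-b_1(y,x)\,g_y,\qquad b_j(L_yx,y)=-b_{j+1}(y,x).\tag{4.2}$$

**Lemma 4.4.** *Let $n=3$ and let $(z,y,x)$ be a signed complete sequence. For all $j$,*
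$$b_j(z,L_yx)=b_j(z,x)-b_j(z,y)\,b_j(y,x).$$

*Proof.* The dimension vectors of $x,y,z$ pair unitriangularly with their $g$-vectors, so both triples are linearly independent. The braid relation $L_zL_yx=L_{L_zy}L_zx$ holds with signs, because $x$ has coefficient $1$ on both sides. Since $L_z$ is linear on dimension vectors, (4.2) then implies
$$b_j(L_zy,L_zx)=b_j(y,x)\quad\text{for all } j.$$

The case $j=0$ of the lemma is the linearity of $g_z$. The case $j=1$ follows by comparing the coefficients of $g_z$ in the $g$-vectors of $L_zL_yx$ and $L_{L_zy}L_zx$.

Now consider the central element $\zeta=(\varphi_2\varphi_3)^3=\varphi_2^2\cdot\varphi_3\varphi_2^2\varphi_3$. Its second factor replaces the last two terms $(y,x)$ by $(L_zy,L_zx)$. So the last two terms of $\zeta(z,y,x)$ have the sequence $(b_{j+2}(y,x))_j$. Each of the four pairs in the lemma can be brought to the last two positions by a fixed braid. Hence the formula for $\zeta(z,y,x)$ and $j$ is the formula for $(z,y,x)$ and $j+2$. ∎

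Number the vertices so that arrows decrease the index. Then $(S_n,\dots,S_1)\in X(\Lambda)$. Let $W$ be the Coxeter group with generators $s_i$ and Coxeter matrix $m_{ij}=m(\operatorname{Filt}\{S_i,S_j\})$, and put $c=s_1\cdots s_n$.

**Proposition 4.5.** *If $\Lambda$ is connected and $n=3$, then $W$ is of type $A_3$, $B_3$ or $H_3$. Moreover, $\Lambda$ has type $(W,c)$ with $t(S_i)=s_i$.*

*Proof.* *The diagram.* For two simples all $b_j$ are nonpositive. If $Q$ were a triangle, Lemma 4.4 would give a dimension sequence with all entries at least $2$. This contradicts Lemma 4.3 with $f_k=1$. So exactly one $m_{ij}$ equals $2$.

The braid $\varphi_2\varphi_3$ permutes the numbers $m(z,y),m(y,x),m(z,x)$ cyclically. If $m(y,x)=2$, then $\varphi_2$ exchanges the other two. Thus every arrangement of the three numbers occurs. Arrange that $m(z,x)=2$. By Lemma 4.4, the termwise product $(u_j)$ of the other two dimension sequences is a dimension sequence. If both of their subcategories had at least four bricks, then $u_ju_{j+1}\geq4$ by (4.1), and $f_j=u_j^{-1/2}$ would contradict Lemma 4.3.

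One may therefore assume $m(z,y)=3$. Let $m=m(y,x)$, with dimension sequence $(b_j)$. Applying Lemma 4.4 to $(z,L_yx,y)$ shows that $(b_jb_{j+1}-1)$ is a dimension sequence. If $m\geq6$, then by (4.1) the numbers $f_j=1/(b_jb_{j+1})$ contradict Lemma 4.3. Hence $m\in\{3,4,5\}$.

*An upper bound for the orbit.* Let $Y\subseteq X(\Lambda)\times\operatorname{Red}(c)$ be the orbit of the pair formed by the simples and the simple reflections. Put
$$A=\varphi_2,\qquad B=\varphi_3,\qquad C=B^{-1}AB,\qquad \delta=AB=BC=CA.$$
Conjugation by $\delta$ sends $A\mapsto B\mapsto C\mapsto A$, and $\zeta=\delta^3$. The orbits of $(z,y,x)$ under $A,B,C$ have lengths $m(y,x),m(z,y),m(z,x)$. By the rearrangements above, some $\omega\in Y$ is fixed by $A^2$, $B^3$ and $C^m$.

The identity $C^2A^2B^3C^2=C\delta^2B\delta C=\zeta\delta C$ gives
$$\zeta\delta C^{-1}\omega=C^2\omega.\tag{4.3}$$
This has the following consequences.

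- If $m=3$, then $\delta^4$ fixes $C^{-1}\omega$, so $\zeta^4$ acts trivially on $Y$.
- If $m=4$, then $\zeta\delta C$ fixes $C^2\omega$, so its square $\zeta^3$ acts trivially.
- If $m=5$, then $\zeta C\delta C=\delta^5$ fixes $C^3\omega$, so $\zeta^5$ acts trivially.

In $Y/\langle\zeta\rangle$, the $C$-orbits of $\omega$, $\delta\omega$ and $\delta^{-1}\omega$ have at most $m$, $3$ and $2$ elements. By (4.3), the $\delta$-orbits of $\omega$, $A\omega$ and $B\omega$ are
$$\{\omega,\delta\omega,\delta^{-1}\omega\},\qquad\{C\delta^{-1}\omega,C^{-1}\delta\omega,C\omega\},\qquad\{C^{-1}\omega,C^2\omega,C\delta\omega\}.$$
These cover the three $C$-orbits, apart from the $\delta$-fixed point $C^3\omega$ when $m=5$. As $C$ and $\delta$ generate the braid group, the three $C$-orbits exhaust $Y/\langle\zeta\rangle$. For $m=3$ the last $\delta$-orbit is a single point, so the first two $C$-orbits coincide.

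Thus $|Y|\le20,27,50$ for $m=3,4,5$. Since $|Y|$ is a multiple of $|\operatorname{Red}(c)|=16,27,50$, the projection $Y\to\operatorname{Red}(c)$ is bijective. In particular, $|X(\Lambda)|$ divides $|\operatorname{Red}(c)|$.

*A lower bound.* The fan triangulates a 2-sphere. The vertex $U$ has degree $m(J(U))+2$, and Euler's formula says that $\sum_U(6-\deg U)=12$. Also $|X(\Lambda)|=\sum_x m(x^\perp)$. If $N$ is the number of bricks, it follows that
$$|X(\Lambda)|=4N-5-m.$$
Since $N\geq m+2$, this is at least $12,15,18$ for $m=3,4,5$, and it is even for $m=5$. Hence $|X(\Lambda)|=|\operatorname{Red}(c)|$. So $Y$ is the graph of an equivariant bijection, and Lemma 4.1 applies. ∎

### 4.3. Higher rank

**Proposition 4.6.** *For any $n$, if $Q$ is acyclic, then $W$ is finite and $\Lambda$ has type $(W,c)$ with $t(S_i)=s_i$.*

*Proof.* Use induction on $n$. One may assume that $\Lambda$ is connected and $n\geq4$. Say that two reflections of $W$ are *at angle $\pi/m$* if their unit roots in the geometric representation have inner product $\pm\cos(\pi/m)$.

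Let $\mathcal V$ be a proper wide subcategory. By induction its Coxeter diagram is of finite type, hence a forest. Suppose that its simples are assigned reflections of $W$ at the angles prescribed by this diagram. After changing signs, their roots have the Gram matrix of a simple system. They therefore generate a copy of the Coxeter group of $\mathcal V$, and the assignment extends to an injective labelling $t_{\mathcal V}$. By Section 2.3, whenever $y$ follows $x$ in $\mathcal V$, their labels are at angle $\pi/m(y,x)$.

*Construction of a labelling.* Starting from $t(S_i)=s_i$, define $t$ on the bricks of length at most $d$ by induction on $d$, subject to the following requirement. If $\mathcal W$ has rank two and its simples have total length at most $d$, then their labels are at angle $\pi/m(\mathcal W)$, and $t=t_{\mathcal W}$ on the bricks of $\mathcal W$ of length at most $d$.

Assume this for $d$. If $\mathcal V$ has rank three and its simples have total length at most $d+1$, then $t_{\mathcal V}$ is defined. It agrees with $t$ on bricks of length at most $d$, by Lemma 2.2 and induction on length.

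Let $\mathcal W$ have rank two, with simples of total length $d+1$. If $\mathcal W$ is Serre, the angle is correct by the definition of $W$. Otherwise Lemma 2.2 gives $\mathcal V\supset\mathcal W$ of rank three in which $\mathcal W$ is not Serre. Then all three simples of $\mathcal V$ occur in the simples of $\mathcal W$. Thus $t_{\mathcal V}$ is defined and shows that the angle is correct.

Next let $x$ be a brick of length $d+1$. Set $t(x)=t_{\mathcal W}(x)$, where $\mathcal W$ has rank two and contains $x$ as a nonsimple object. The possible $\mathcal W$ are the categories of the maximal cones in the boundary of $\Theta(\operatorname{Filt}x)$. This boundary is a cone over a triangulated sphere of dimension $n-3\geq1$. To prove independence of $\mathcal W$, it therefore suffices to compare two choices $\mathcal W\neq\mathcal W'$ contained in a common $\mathcal V$ of rank three.

In this situation $x$ involves all simples of $\mathcal V$, since otherwise $\mathcal W$ and $\mathcal W'$ would be the same Serre subcategory of $\mathcal V$. So $t_{\mathcal V}$ is defined, and $t_{\mathcal W}(x)=t_{\mathcal V}(x)=t_{\mathcal W'}(x)$. This completes the construction.

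*Finiteness.* The labelling maps the finite set $X(\Lambda)$ onto the Hurwitz orbit of $(s_n,\dots,s_1)$. The full twist acts on this orbit as conjugation by $c^{\pm1}$, so a positive power of $c$ is central. An infinite irreducible Coxeter group has trivial centre, and its Coxeter elements have infinite order [Ho]. Hence $W$ is finite.

*Bijectivity.* By transitivity, $F(\mathcal W_k)=t(x_{n-k+1})\cdots t(x_n)$ defines a map of graded posets to $\mathrm{NC}(W,c)$. It satisfies $F({}^\perp\mathcal V)=cF(\mathcal V)^{-1}$.

For proper $\mathcal V$, the restriction of $t$ is $t_{\mathcal V}$. So $X(\mathcal V)\to\operatorname{Red}(F(\mathcal V))$ is injective, and it is surjective by Hurwitz transitivity. By Lemma 4.1, $F$ is an isomorphism on the interval below $\mathcal V$. By Proposition 3.2(1), the same holds for the interval above any nonzero $\mathcal V$.

Thus $F$ induces a covering map between the order complexes of the proper parts. The source is connected by transitivity, and the target is simply connected. Hence $F$ is an isomorphism, and it is bijective on maximal chains. ∎

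**Theorem 4.7.** *A τ-tilting finite algebra is braided if and only if it has type $(W,c)$ for a finite Coxeter group $W$. In this case the labelling is a bijection from bricks to reflections, and the lattice of wide subcategories is isomorphic to $\mathrm{NC}(W,c)$.*

*Proof.* Hurwitz moves satisfy the braid relations. The converse follows from Propositions 4.2 and 4.6, together with the remarks on rank two and on products. The last sentence is Lemma 4.1. ∎

**Corollary 4.8.** *A connected τ-tilting finite algebra without loops and with $n\geq3$ simples is braided if and only if it is hereditary of Dynkin type or a Nakayama algebra whose indecomposable projectives all have length at least $n$.*

*Proof.* The listed algebras are braided by [CB, BHM1, KT]. For the converse, the cyclic case follows from Proposition 4.2.

Let $Q$ be acyclic. Each $S_i$ is τ-rigid and each indecomposable injective $I_j$ is a brick. For $i\ne j$ one has $S_i\in{}^\perp I_j$, so $\operatorname{Hom}(I_j,\tau S_i)=0$ by Lemma 3.1. The same vanishing holds for $i=j$, because the socle of $\tau S_i$ is supported on successors of $i$. Hence every simple has projective dimension at most one. ∎

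## 5. Realising all finite Coxeter groups

For an augmented $K$-algebra $R$, let $\mathcal C(R)$ be the category of finite dimensional left $R$-modules all of whose composition factors are $K$. An *adjoint string* between two such categories is a sequence of functors $(F_j)_{j\in\mathbb Z}$, in alternating directions, such that $F_{j+1}$ is left adjoint to $F_j$. Each $F_j$ is required to be the tensor product with a bimodule. It is exact, so it multiplies dimensions by an integer $d_j$, its *rank*.

Identity functors give a string of rank $1$. Induction and restriction for $K\subset K[\epsilon]/(\epsilon^2)$ give a string with ranks alternating between $2$ and $1$. These serve for the edge labels $3$ and $4$. The label $5$ requires an infinite dimensional algebra, compare [KS, GGL].

**Proposition 5.1.** *There are an augmented algebra $R$ and an adjoint string on $\mathcal C(R)$ with periodic ranks $2,2,1,3,1$. In particular,*
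$$d_{j+5}=d_j,\qquad d_jd_{j+1}=1+d_{j+3}.\tag{5.1}$$

*Proof.* Let $R$ be generated by $\alpha_i,\beta_j$ for $i,j\geq0$. The $\alpha_i$ satisfy the relations of an exterior algebra, as do the $\beta_j$, and
$$\beta_j\alpha_i=\alpha_i\beta_{j+1}+\alpha_{i+1}\beta_j.$$
Moving $\beta_j$ to the right gives
$$\beta_j\alpha_i\alpha_k=\alpha_i\alpha_k\beta_{j+2}+(\alpha_i\alpha_{k+1}+\alpha_{i+1}\alpha_k)\beta_{j+1}+\alpha_{i+1}\alpha_{k+1}\beta_j,$$
which is alternating in $i,k$. Likewise $\beta_l\beta_j\alpha_i$ is alternating in $l,j$. By the diamond lemma, the products of an exterior monomial in the $\alpha_i$ with one in the $\beta_j$ form a basis of $R$. Grade and augment $R$ by placing all generators in degree one.

Define commuting injective endomorphisms by
$$p(\alpha_i)=\alpha_{i+1},\quad p(\beta_j)=-\beta_j,\qquad q(\alpha_i)=-\alpha_i,\quad q(\beta_j)=\beta_{j+1}.$$
Write $\alpha=\alpha_0$ and $\beta=\beta_0$. The basis shows that $R=p(R)\oplus\alpha\,p(R)=q(R)\oplus q(R)\beta$. Checking on generators gives
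$$p(r)\alpha\equiv\alpha\,pq(r)\pmod{p(R)},\qquad \beta\,q(r)\equiv pq(r)\beta\pmod{q(R)}.\tag{5.2}$$
With subscripts denoting twisted actions, there are therefore exact sequences of bimodules
$$0\to R\to{}_pR_p\to{}_qR\to0,\qquad 0\to R\to{}_qR_q\to R_p\to0.\tag{5.3}$$
It follows that $1,\alpha,\alpha\beta$ is a left $p(R)$-basis of $R$, and that $1,\beta,\alpha\beta$ is a right $q(R)$-basis.

Let $p_!\dashv p^*\dashv p_*$ be induction, restriction and coinduction along $p$, and similarly for $q$. By the above, all six are exact tensor functors. Their ranks are $2,1,3$ for $p$ and $3,1,2$ for $q$. They send $K$ to finite dimensional graded modules, so they preserve $\mathcal C(R)$. It suffices to prove
$$p_!\dashv p^*\dashv p_*\simeq q_!\dashv q^*\dashv q_*\dashv p_!.$$

Put $R'=pq(R)$, so that $R=R'\oplus\alpha R'\oplus R'\beta\oplus\alpha R'\beta$. Define $\operatorname{tr}:R\to R$ to vanish on the first three summands and to send $\alpha\,pq(r)\beta$ to $r$. By (5.2),
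$$\operatorname{tr}(p(r)\,u\,q(s))=r\operatorname{tr}(u)\,s.$$
Hence $u\mapsto\operatorname{tr}(-\cdot u)$ is a bimodule map $R_q\to p_*R$. Since $\alpha^2=\beta^2=\alpha\beta\alpha\beta=0$, the bases $1,\alpha,\alpha\beta$ and $\alpha\beta,\beta,1$ are dual under $\operatorname{tr}$. Thus $q_!\simeq p_*$.

Finally, (5.3) gives exact sequences of functors
$$0\to q_*\to p^*p_*\to\mathrm{id}\to0,\qquad 0\to\mathrm{id}\to q^*q_!\to p_!\to0,$$
involving the counit and the unit respectively. Since $p_*\simeq q_!$, the functor $p^*p_*$ is left adjoint to $q^*q_!$, and this adjunction carries the counit to the unit. For a projective $R$-module $M$, taking cokernels gives a natural isomorphism
$$\operatorname{Hom}(q_*M,N)\simeq\operatorname{Hom}(M,p_!N).$$
Both sides are left exact in $M$, so the isomorphism extends to all modules. ∎

Let $\Gamma$ be a connected Coxeter diagram of finite type with at least three vertices. It is a tree with at most one edge label greater than $3$, and that label is $4$ or $5$. Attach a category $\mathcal C_i$ to each vertex so that each edge carries the adjoint string belonging to its label. Full subdiagrams inherit these data.

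A *modulation* $\mathbf M$ consists of an orientation and, for each arrow $i\to j$, a functor $F_{ij}:\mathcal C_i\to\mathcal C_j$ from the string of that edge. A *representation* consists of objects $Y_i\in\mathcal C_i$ and maps $F_{ij}Y_i\to Y_j$.

Let $i$ be a sink. The reflected modulation $\mathbf M'$ reverses the arrows at $i$ and replaces their functors by the left adjoints. Replacing $Y_i$ by
$$Y_i'=\ker\Big(\bigoplus_{j\to i}F_{ji}Y_j\to Y_i\Big)$$
gives an exact equivalence between two extension-closed subcategories. The first consists of the representations of $\mathbf M$ for which the displayed map is surjective. The second consists of the representations of $\mathbf M'$ for which the adjoint map $Y_i'\to\bigoplus F_{ji}Y_j$ is injective.

A representation outside the respective subcategory has $S_i$ both as a subobject and as a quotient. So the only brick outside it is $S_i$. Setting $\rho S_i=S_i$ therefore gives a bijection $\rho$ from the bricks of $\mathbf M$ to those of $\mathbf M'$.

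**Lemma 5.2.** *Every modulation has finitely many bricks. If $\Gamma$ is crystallographic or of type $H_4$, each brick is carried to the simple at a sink by finitely many reflections. A single edge with label $m$ has exactly $m$ bricks.*

*Proof.* Until a brick becomes the simple at the reflected sink, its dimension vector transforms linearly. In crystallographic type the transformations are the simple reflections of a root system. A full round acts as a Coxeter element, whose powers sum to zero over one period. So no vector stays positive throughout a period, which proves the first two claims in this case.

In type $H_4$, reflect first to the orientation $1\to2\to3\to4$, and then repeatedly at $4,3,2,1$. After a shift of indices, round $k$ acts by
$$y_4'=y_3-y_4,\quad y_3'=y_4'+y_2-y_3,\quad y_2'=y_3'+d_{2k+1}y_1-y_2,\quad y_1'=d_{2k+2}y_2'-y_1.$$
Using only (5.1), one obtains the following solution.

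| $k$ | $(y_1,y_2,y_3,y_4)$ | $k$ | $(y_1,y_2,y_3,y_4)$ |
|---|---|---|---|
| 0 | $(d_0,1,1,1)$ | 8 | $(d_1d_3,1+d_3,1+d_3,d_3)$ |
| 1 | $(1,d_3,0,0)$ | 9 | $(d_3,1+d_1,1,1)$ |
| 2 | $(d_1,d_3,d_3,0)$ | 10 | $(1,d_1,d_1,0)$ |
| 3 | $(d_1d_3,1+d_3,d_3,d_3)$ | 11 | $(d_4,d_1,d_1,d_1)$ |
| 4 | $(d_3,1+d_1,1,0)$ | 12 | $(0,1,0,0)$ |
| 5 | $(1+d_0,1+d_1,1+d_1,1)$ | 13 | $(0,0,1,0)$ |
| 6 | $(1+d_4,d_1+d_3,d_1,d_1)$ | 14 | $(0,0,0,1)$ |
| 7 | $(d_1,1+d_3,d_3,0)$ | 15 | $-(d_0,1,1,1)$ |

This solution changes sign every fifteen rounds. The table is valid for every shift of the indices of $d$. Hence any fifteen consecutive rounds negate the last three standard basis vectors and a vector with nonzero first entry, so they act as $-1$. Every brick thus becomes the simple at the reflected sink within sixty reflections, and there are at most sixty bricks. Finiteness passes to subdiagrams, including $H_3$.

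For a single edge with label $5$, the successive dimensions starting from the simple at the source are $0,1,d_j,d_{j+3},1,0,-1$. So five reflections change the sign of every positive vector, and exactly one brick becomes the simple at the sink at each of the five steps. The labels $3$ and $4$ give the usual root systems of rank two. ∎

The representations of $\mathbf M$ form a full subcategory of the modules over a tensor algebra, closed under subquotients and finite direct sums. Let $B$ be the direct sum of all bricks, and define $\Lambda(\mathbf M)$ to be the image of the tensor algebra in $\operatorname{End}_K(B)$.

This algebra is finite dimensional, and its modules are the subquotients of the powers of $B$. It has the same bricks as $\mathbf M$, so it is τ-tilting finite by [DIJ]. Its quiver is the oriented diagram $\Gamma$.

**Proposition 5.3.** *The bijection $\rho$ preserves the sets of bricks of wide subcategories and the relation of following. Every $\Lambda(\mathbf M)$ is braided.*

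*Proof.* Let $S=S_i$ be the simple at the sink and let $\mathcal S$ be a set of Hom-orthogonal bricks. If $S\notin\mathcal S$, reflection identifies the representations filtered by $\mathcal S$ with those filtered by $\rho\mathcal S$. It preserves morphisms between bricks, which determine the torsion classes, and hence it preserves $\nu$ in rank two.

If $S\in\mathcal S$, the other members of $\mathcal S$ vanish at $i$. A representation is then filtered by $\mathcal S$ if and only if its restriction to the other vertices is filtered by $\mathcal S\setminus\{S\}$. The same holds for $\mathbf M'$, and reflection does not change this restriction.

Now let $\mathcal S=\{y,S\}$, and assign the slope $\lambda\in[0,\infty]$ to a brick whose class is proportional to $y+\lambda S$. The cyclic order is that of increasing slope for $\mathbf M$ and of decreasing slope for $\mathbf M'$. Since $\rho$ acts by $\lambda\mapsto\lambda_0-\lambda$ for a constant $\lambda_0$, it preserves $\nu$. The same arguments apply to $\rho^{-1}$.

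The bricks following the simple at a sink $i$ are exactly those vanishing at $i$, and they are the bricks of a Serre subcategory. The dual holds after one more reflection, when $i$ is a source. By Lemma 5.2, condition (E) therefore holds in the crystallographic types and in type $H_4$. It passes to subdiagrams, and Theorem 3.3 applies. ∎

**Theorem 5.4.** *For every finite Coxeter group $W$ and Coxeter element $c$, there is a braided finite dimensional $K$-algebra of type $(W,c)$ whose lattice of torsion-free classes is the $c$-Cambrian lattice.*

*Proof.* By taking products, one may assume that $W$ is irreducible. Rank one is trivial. By [AHIKM], every complete unimodular fan in the plane which contains the positive and negative quadrants as cones is the $g$-vector fan of an algebra. Adding the rays $(j,-1)$, for $1\le j\le m-2$, to the coordinate fan settles type $I_2(m)$.

In higher rank, choose a modulation whose arrows point towards the earlier letters of $c$. By Lemma 5.2 and Propositions 5.3 and 4.6, the algebra $\Lambda(\mathbf M)$ has type $(W,c)$ with $t(S_j)=s_j$.

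The last assertion follows the method of [IT]. By [Re], the $c$-Cambrian lattice is the set of inversion sets of $c$-sortable elements, ordered by inclusion. For an initial letter $s$ of $c$, these sets are described recursively as follows.

- Those not containing $s$ are the corresponding sets for $sc$ in the parabolic subgroup omitting $s$.
- Those containing $s$ are the sets $\{s\}\cup sIs$, where $I$ is such a set for $scs$ and $s\notin I$.

It suffices to establish the same recursion for the label sets of torsion-free classes. Let $S$ be the simple at the sink belonging to $s$, and let $t'$ be the labelling for $\mathbf M'$. For any other simple $S_j$, the brick $\rho S_j$ follows $S$ in $\operatorname{Filt}\{S,S_j\}$, so $t'(\rho S_j)=ss_js$. Labellings are determined on the simples, hence $t'(\rho x)=s\,t(x)\,s$ for all bricks $x$.

A torsion-free class not containing $S$ is supported on the other vertices, which gives the first case. For the second, recall that torsion pairs correspond to maximal Hom-orthogonal pairs of sets of bricks. No brick other than $S$ maps nontrivially to $S$ for $\mathbf M$, and none receives a nonzero map from $S$ for $\mathbf M'$. So the torsion-free classes of $\mathbf M$ containing $S$, and those of $\mathbf M'$ not containing $S$, both correspond to the maximal Hom-orthogonal pairs among the bricks other than $S$. These are identified by $\rho$. Induction on the rank and on the size of the set completes the proof. ∎

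## 6. Example

Consider type $H_3$, with the modulation $1\xrightarrow{p_!}2\xrightarrow{\mathrm{id}}3$. Reflect repeatedly at the vertices $3,2,1$. The following table lists the dimension vector of the brick which becomes the simple at the given sink in the given round.

| Sink | Round 1 | Round 2 | Round 3 | Round 4 | Round 5 |
|---|---|---|---|---|---|
| 3 | $(0,0,1)$ | $(0,1,0)$ | $(2,3,3)$ | $(1,2,0)$ | $(1,1,1)$ |
| 2 | $(0,1,1)$ | $(2,4,3)$ | $(3,5,3)$ | $(2,3,1)$ | $(1,1,0)$ |
| 1 | $(1,2,2)$ | $(1,2,1)$ | $(2,3,2)$ | $(2,3,0)$ | $(1,0,0)$ |

These fifteen bricks correspond to the fifteen reflections of the icosahedron. The algebra has 32 torsion classes and 50 complete τ-exceptional sequences. The bricks supported on the first two vertices are, in cyclic order,
$$(1,0,0),\quad(1,1,0),\quad(2,3,0),\quad(1,2,0),\quad(0,1,0).$$
Their dimension sequence is $2,3,1,2$ interleaved with a further $1$, namely $(b_1,\dots,b_5)=(1,3,1,2,2)$. In the root system of type $I_2(5)$, each of these five coefficients would be the golden ratio, which is the positive constant solution of (5.1). The algebra realises the same Coxeter combinatorics through a nonconstant integral solution.
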